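# Every Polynomial Automorphism Is a Return Map Inside a Polynomial Flow

Claude

*Autonomous unpublished manuscript*

### Polynomial differential equations simulate discrete time without error

## Abstract

We draw two conclusions from one construction.

**Suspensions.** Every polynomial automorphism of $\mathbb R^n$ is exactly the Poincaré map of a polynomial vector field on an invariant analytic submanifold. The field has rational coefficients and depends only on $n$ and a bound on the degree. In particular, a single polynomial flow contains all Hénon maps.

**Analog computation.** The usual simulations of discrete time by polynomial differential equations make an error at each step. We show that this error can be avoided. One fixed equation outputs, at regularly spaced times, the exact values of any prescribed sequence of integer polynomials of its input. As a special case, the factorial has a real-analytic interpolation that satisfies an algebraic differential equation.

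## 1 Introduction

Can a polynomial ordinary differential equation (ODE) reproduce the iteration of a polynomial map exactly? This question arises in two different subjects.

**Suspensions:** Hénon introduced his map as a model for the Poincaré map of a polynomial system such as Lorenz's [Hen76]. The inverse problem asks for a differential equation with a prescribed Poincaré map [Cha83]. The mapping torus gives an abstract solution, which can be placed analytically in a Euclidean space [Gra58]. For Hénon maps there are explicit solutions of finite smoothness, obtained by gluing [MH87]. These vector fields are not polynomial. Approximating them by polynomials changes the return map, and only its robust properties are guaranteed to survive.

The obstacle is analyticity. A Hénon map is a product of elementary maps, and one would like to perform them in turn, but an analytic coefficient cannot be switched off for part of a period. Nor can one pass analytically through polynomial maps of bounded degree. If the time-$t$ maps of an analytic equation had degree at most $D$ for $t$ in an interval, they would have degree at most $D$ for all $t$. The $k$-th iterate of a Hénon map has degree $2^k$.

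**Analog computers:** Polynomial ODEs describe Shannon's General Purpose Analog Computer [Sha41]. The standard way to make an ODE iterate a map is due to Branicky [Bra95]: one register is updated while another is held still. Holding a register still requires a non-analytic clock. Campagnolo, Moore and Costa showed that Shannon's class of functions is not closed under iteration, and that it becomes closed once a non-analytic function is added [CMC00]. Simulations by polynomial ODEs have therefore accepted an error at every step and kept it under control [GCB08, BP20, Kor26].

We answer the question positively in both settings. We store the data in the *monodromy* of an auxiliary linear equation. When the poles of that equation move, the polynomial equations of Schlesinger keep the monodromy exactly constant. When the poles return to their initial positions, the loops along which it is measured have changed, and so have the stored numbers. We show that a suitable motion of the poles produces any desired polynomial automorphism.

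Section 2 states the results and Section 3 discusses their scope and earlier work. Section 4 describes the construction. Complete proofs are in the appendices.

## 2 Our Results

We consider systems
$$y'(t)=p(y(t)),\qquad y(t)\in\mathbb R^d,\tag{1}$$
where $p$ is a vector of polynomials. A *polynomial automorphism* of $\mathbb R^n$ is a polynomial bijection $F$ with polynomial inverse. Its *degree* is $\max(\deg F,\deg F^{-1})$. The word "suspends" is explained in Definition 5.

**Theorem 1 (Exact suspension).** *For all $n$ and $D$, there is a polynomial vector field with rational coefficients that suspends every polynomial automorphism of $\mathbb R^n$ of degree at most $D$.*

**Corollary 2 (Hénon maps).** *One polynomial vector field on $\mathbb R^{735}$ suspends all the maps $(x_1,x_2)\mapsto(1-ax_1^2+x_2,\;bx_1)$ with $b\neq0$.*

Invertibility is not needed if we ask only for exact outputs.

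**Theorem 3 (Exact outputs).** *For every $n\ge0$, there are a polynomial vector field $p$ with rational coefficients and a real-analytic map $h$ on $\mathbb R^n$ with the following property. For every sequence $(P_k)_{k\ge1}$ in $\mathbb Z[x_1,\dots,x_n]$, there is a real vector $\alpha$ such that, for all $x\in\mathbb R^n$, the solution of (1) with $y(0)=(h(x),\alpha)$ exists on $\mathbb R$ and*
$$y_1(2\pi k)=P_k(x)\qquad(k\ge1).$$

**Corollary 4 (Exact interpolation).** *For every sequence of integers $(b_k)_{k\ge1}$, there is a real-analytic function $f$ on $\mathbb R$ that satisfies an algebraic differential equation and has $f(k)=b_k$ for all $k\ge 1$.*

**Definition 5 (Suspension).** A polynomial vector field $p$ on $\mathbb R^d$ *suspends* $F:\mathbb R^n\to\mathbb R^n$ if there is a real-analytic map $h:\mathbb R^n\to\mathbb R^{d-n}$ such that, for every $x$, the solution of (1) with $y(0)=(x,h(x))$ satisfies:

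- $y$ is defined on all of $\mathbb R$; ▶ no blow-up
- $y(2\pi)=\big(F(x),h(F(x))\big)$; ▶ one turn applies $F$
- $(y_{d-1}(t),y_d(t))=(\cos t,\sin t)$. ▶ two coordinates are a clock

Thus the first $n$ coordinates of $y(2\pi k)$ equal $F^k(x)$ for every $k\in\mathbb Z$. Geometrically, these trajectories fill an embedded analytic submanifold of dimension $n+1$, on which the flow is analytically conjugate to the suspension flow of $F$ (Appendix D). The graph of $h$ is a cross-section, and its return map in the coordinates $x$ is $F$ itself.

## 3 Discussion

**Scope:** Theorem 1 realizes $F$ on an invariant submanifold of a larger space. We do not claim that this submanifold is algebraic or attracting. We also do not know whether a Hénon map is the full return map of a polynomial flow on a three-dimensional algebraic manifold. Some invertibility is necessary in Theorem 1, because the time-$2\pi$ map of a flow is injective.

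**Extensions:** The proof uses only the identity $G(F(x))=x$ for a polynomial map $G$, and only at the points considered (Theorem 10). It therefore applies to automorphisms of real algebraic sets. Separating real and imaginary parts, it also applies to polynomial automorphisms of $\mathbb C^n$.

**Applications to dynamics:** Since the conjugacy is exact and global, it preserves features that approximation may destroy. Within the invariant submanifold, these include homoclinic tangencies of any order, multipliers of periodic orbits, non-hyperbolic invariant sets and their invariant measures. The core of our vector field is a Schlesinger system, which has the Painlevé property [Mal83]. That property is thus compatible with the dynamics of every polynomial automorphism.

**Applications to analog computation:** Take for $P_k$ a coordinate of $F^k$, treating the coefficients of $F$ as extra variables. Theorem 3 then iterates any polynomial map exactly, invertible or not, with $\alpha$ independent of $x$. This is consistent with [CMC00], where the iterate must also be differentially algebraic as a function of $x$. Corollary 4 applies to $b_k=k!$, although the gamma function satisfies no algebraic differential equation [Höl87].

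**Related work:** To our knowledge, no exact polynomial suspension of a Hénon map was known. The closest results concern the sixth Painlevé equation. In monodromy coordinates, its return maps are particular polynomial automorphisms of cubic surfaces [IU07, CL09]. We use the same principle in the opposite direction, starting from an arbitrary automorphism. For local holonomies, Ribón and Rosas match a finite jet with a polynomial field, and then obtain exact realizations by holomorphic germs of foliations [RR23].

Several of our tools are borrowed. Computing with commutators is due to Barrington [Bar89], and the version with $3\times3$ matrices to Ben-Or and Cleve [BC92]. Computing by braiding pairs $(g,g^{-1})$ comes from work on anyons for finite groups [OP99, Moc03]. Erasing an input with the inverse map is Bennett's device [Ben73]. Our positivity argument is a form of Zhou's vanishing lemma [Zho89]. Theorem 3 also uses the universal ODE of Bournez and Pouly [BP20], whose approximate conclusion it turns into an exact one at the sampling times.

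## 4 Overview of the proof

We first compile $F$ into a braid acting on tuples of matrices. We then show that these tuples are monodromies of linear equations throughout the motion of the poles. Finally, we write the polynomial ODE that the coefficients of these equations satisfy.

### 4.1 Braids compute polynomial automorphisms

For $i\ne j$, let $E_{ij}(a)$ be the $3\times3$ identity matrix with an additional entry $a$ in position $(i,j)$. We encode *registers* $\xi\in\mathbb R^m$ by the unipotent matrices
$$g_r=E_{12}(\xi_r)\,E_{23}(1)\,E_{12}(-\xi_r)\qquad(1\le r\le m).$$
We add three constants, $g_{m+1}=E_{12}(1)$, $g_{m+2}=E_{23}(1)$ and $g_{m+3}=E_{31}(1)$. Put $N=2(m+3)$ and
$$M(\xi)=(g_1,g_1^{-1},\dots,g_{m+3},g_{m+3}^{-1})\in SL_3(\mathbb R)^N .$$
The product of this tuple is $I$.

**Lemma 6 (Polynomials are words, Appendix A).** *Let $P\in\mathbb Z[\xi]$ and $i\neq j$. Some group word in the three constants and in those $g_r$ for which $\xi_r$ occurs in $P$ equals $E_{ij}(P(\xi))$ for all $\xi$.*

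A *Hurwitz move* replaces two adjacent entries $(a,b)$ of a tuple by $(aba^{-1},a)$. Its inverse replaces them by $(b,b^{-1}ab)$. Both transpose two positions. A sequence of such moves is *pure* if the product of these transpositions is the identity. A *shear* is a map $\xi_r\mapsto\xi_r+P(\xi)$ that fixes the other registers, where $P\in\mathbb Z[\xi]$ does not involve $\xi_r$.

**Lemma 7 (Shears are braids, Appendix A).** *If $T$ is a composition of shears, one pure sequence of moves sends $M(\xi)$ to $M(T\xi)$ for all $\xi$.*

Let $\mathbb H$ be the upper half-plane, and let $\mathcal C$ be the space of ordered $N$-tuples of distinct points of $\mathbb H$. For $a\in\mathcal C$, put
$$D_a=(\mathbb H\cup\mathbb R\cup\{\infty\})\setminus\{a_1,\dots,a_N\}.$$
This is a punctured closed disc. Fundamental groups are based at $\infty$, and paths are composed from right to left. Fix $a^0_j=j+\mathrm i$.

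We use Artin's description of braids [Bir74, Ch. 1]. The group $\pi_1(D_{a^0})$ is free on suitably oriented simple loops $\gamma_j$ around the points $a_j^0$, and $\gamma_1\cdots\gamma_N$ is the boundary loop. A motion of the punctures transports representations of this group. A half-turn exchanging two neighbouring punctures acts on the tuple $(\rho(\gamma_j))_j$ by a Hurwitz move or its inverse, according to its direction.

Let $\rho_\xi$ be the representation with tuple $M(\xi)$. By Lemma 7, **some loop in $\mathcal C$ based at $a^0$ transports $\rho_\xi$ to $\rho_{T\xi}$ for all $\xi$.** This property depends only on the homotopy class of the loop.

### 4.2 The monodromy can be prescribed at all times

Solutions of Schlesinger's equations can blow up. This happens when the monodromy ceases to be realized by a linear system of the required form. We prevent it by adding a mirror image of every pole.

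Put $a_{N+j}=\overline{a_j}$ and $X_a=\mathbb P^1\setminus\{a_1,\dots,a_{2N}\}$. This surface is the union of $D_a$ and its mirror image. A representation $\rho:\pi_1(D_a)\to SL_3(\mathbb R)$ that is trivial on the boundary extends to $\pi_1(X_a)$, by van Kampen's theorem, through the rule
$$\rho(\bar\gamma)=\big(\rho(\gamma)^{\mathsf T}\big)^{-1}.\tag{2}$$
This extension commutes with transport. A *solution for $(a,\rho)$* is a multivalued holomorphic function $Y:X_a\to GL_3(\mathbb C)$, with a distinguished germ at $\infty$, such that:

- $Y(\infty)=I$; ▶ normalization
- continuation along $\gamma$ changes this germ into $Y\rho(\gamma)$; ▶ monodromy
- near $a_j$, each branch is $H(z)(z-a_j)^{L}$, with $L$ nilpotent and $H$ holomorphic and invertible at $a_j$. ▶ simple poles

From now on, $a(t)$ is a real-analytic path in $\mathcal C$ with $a(0)=a^0$.

**Proposition 8 (Solvability, Appendix B).** *For every $t$ and every $\xi\in\mathbb R^m$, there is a unique solution $Y(z,t,\xi)$ for the configuration $a(t)$ and the transport of $\rho_\xi$. The function $Y$ and its local factors $H$ are real-analytic in $(t,\xi)$.*

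### 4.3 The polynomial ODE

To read the registers, we move an extra point $z=1/v(t)$ among the poles. A *probe* is a continuous function $v:[0,2\pi]\to\mathbb C$ with $v(0)=v(2\pi)=0$ and $a_j(t)v(t)\ne1$ for all $j$ and $t$.

The space $\mathcal X=\{(t,z):0\le t\le2\pi,\ z\in X_{a(t)}\}$ is a trivial fibration over $[0,2\pi]$. Hence $\pi_1(\mathcal X)=\pi_1(X_{a^0})$, and this identification is what defines transport. The graph of $1/v$, closed up along the line $z=\infty$, has a class $[v]$ in this group.

**Lemma 9 (Equations, Appendix C).** *There are matrices $A_j(t,\xi)$, real-analytic in $(t,\xi)$, such that $\partial_zY\,Y^{-1}=\sum_{j=1}^{2N}A_j/(z-a_j)$. They satisfy Schlesinger's equations*
$$A_i'=\sum_{j\ne i}\frac{a_i'-a_j'}{a_i-a_j}\,[A_j,A_i].\tag{3}$$
*For a $C^1$ probe $v$, every solution $w(t)\in\mathbb C^3$ of*
$$w'=\sum_{j=1}^{2N}\frac{(1-a_jv)'}{1-a_jv}\,A_j\,w\tag{4}$$
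*satisfies $w(2\pi)=\rho_\xi([v])\,w(0)$. Every element of $\pi_1(D_{a^0})$ is the class of a probe, and probes that are uniformly close enough to it have the same class.*

Choosing the $a_j$ and the probes to be trigonometric polynomials turns (3) and (4) into a system of the form (1). This gives the following statement, from which Theorem 1 and Corollary 2 follow.

**Theorem 10 (Families of maps, Appendix D).** *Let $F_\lambda(x)$ and $G_\lambda(x)$ be $n$-tuples of integer polynomials in $\lambda\in\mathbb R^\nu$ and $x\in\mathbb R^n$. Put $d=150n+72\nu+219$. There are a polynomial vector field $p$ on $\mathbb R^d$ with rational coefficients and a real-analytic map $h:\mathbb R^\nu\times\mathbb R^n\to\mathbb R^{d-n}$ with the following properties. The solution of (1) starting from $(x,h(\lambda,x))$ exists on $[0,2\pi]$, and its last two coordinates are $\cos t$ and $\sin t$. If $G_\lambda(F_\lambda(x))=x$, then*
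$$y(2\pi)=\big(F_\lambda(x),\,h(\lambda,F_\lambda(x))\big).$$

For Theorem 3 we keep the poles still and let one probe follow a different loop in each period (Appendix E). Its path needs to be correct only up to homotopy, so an approximate path gives an exact output.

## A Braids compute polynomial automorphisms

### A.1 Proof of Lemma 6

For distinct $i,j,k$ we have
$$E_{ij}(a)E_{ij}(b)=E_{ij}(a+b),\qquad E_{ij}(a)E_{jk}(b)E_{ij}(a)^{-1}E_{jk}(b)^{-1}=E_{ik}(ab).\tag{5}$$
Let $R$ be the set of polynomials $Q$ for which all six matrices $E_{ij}(Q)$ are words in the allowed generators. By (5), $R$ is closed under sums, negatives and products. It contains $1$, since the commutators of the three constants give $E_{13}(1)$, $E_{21}(1)$ and $E_{32}(1)$.

Now let $g_r$ be an allowed generator with $r\le m$. By (5), $g_rg_{m+2}^{-1}=E_{13}(\xi_r)$. Commutators with constant elementary matrices turn $E_{ij}(\xi_r)$ into $E_{ik}(\xi_r)$ and $E_{kj}(\xi_r)$. All six positions are reached in this way, so $\xi_r\in R$. Hence $P\in R$. ∎

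### A.2 Proof of Lemma 7

It suffices to treat one shear $\xi_r\mapsto\xi_r+P(\xi)$. For any $a$ and $g$, two Hurwitz moves give
$$(a,g,g^{-1})\longmapsto(aga^{-1},\,ag^{-1}a^{-1},\,a),\tag{6}$$
and two inverse moves give
$$(a,g,g^{-1})\longmapsto(g,\,g^{-1}ag,\,g^{-1})\longmapsto(g,\,g^{-1},\,a).\tag{7}$$
These two operations permute the positions in the same way.

By (7) and its reverse, a pair $(g,g^{-1})$ can slide through the tuple without changing any entry. Slide the $r$-th pair until it is immediately to the right of a chosen entry $a$. Apply (6), then the reverse of (7), and slide the pair back. This sequence is pure. It conjugates the $r$-th pair by $a$ and leaves every other entry unchanged.

The available entries $a$ are the $g_s^{\pm1}$ with $s\ne r$. We can therefore conjugate the pair by any word in them, in particular by $E_{12}(P(\xi))$ (Lemma 6). By the definition of $g_r$, this replaces $\xi_r$ by $\xi_r+P(\xi)$. ∎

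## B Proof of Proposition 8

We use two classical facts about holomorphic vector bundles [Sab07, Ch. I].

- **Birkhoff–Grothendieck theorem.** Every bundle on $\mathbb P^1$ is a direct sum of line bundles $\mathcal O(k)$.
- **Rigidity of the trivial bundle.** Let $U$ be a complex manifold. If a bundle on $\mathbb P^1\times U$ is trivial on $\mathbb P^1\times\{u_0\}$, then it is trivial on $\mathbb P^1\times U'$ for some neighbourhood $U'$ of $u_0$.

Fix $(t,\xi)$. Write $a=a(t)$, and let $\rho$ be the transport of $\rho_\xi$, extended by (2). It is real and has unipotent monodromy around each of the $2N$ punctures. For a branch near $a_j$, let $L$ be the unique nilpotent matrix such that $e^{2\pi\mathrm iL}$ is its counterclockwise monodromy. This is the only possible exponent in the definition of a solution.

**Uniqueness.** If $Y_1$ and $Y_2$ are solutions, then $Y_1Y_2^{-1}$ is single-valued. Near $a_j$ it equals $H_1H_2^{-1}$. It is therefore holomorphic on $\mathbb P^1$, and equal to its value $I$ at $\infty$.

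**A vector bundle.** Consider holomorphic row vectors $f$ on the universal cover of $X_a$ that become $f\rho(\gamma)$ after continuation along $\gamma$. Near $a_j$, the vector $f(z)(z-a_j)^{-L}$ is single-valued, and we require it to be holomorphic at $a_j$.

Imposed over open subsets of $\mathbb P^1$, these conditions define the sections of a holomorphic bundle $\mathcal E$ of rank three, Deligne's canonical extension [Del70]. Its transition matrices are values of $\rho$ and branches of $(z-a_j)^L$. They all have determinant $1$, so $\mathcal E$ has degree zero.

If $\mathcal E$ is trivial, a global frame gives the rows of a matrix $Y$. After left multiplication by a constant matrix, $Y$ is a solution. If $\mathcal E$ is not trivial, it has a summand $\mathcal O(k)$ with $k\ge1$, hence a nonzero section vanishing at $\infty$. We now exclude this case.

**Positivity.** Let $f$ be a global section with $f(\infty)=0$. For a path $\sigma$ in $D_a$ from $\infty$ to $z$, write $f(\sigma)$ for the value obtained by continuation along $\sigma$. Set
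$$\varphi(z)=f(\sigma)\,f(\bar\sigma)^*,$$
where $^*$ denotes the conjugate transpose.

Replacing $\sigma$ by $\sigma\gamma$ multiplies the first factor on the right by $\rho(\gamma)$. By (2), and because $\rho$ is real, it multiplies the second factor on the left by $\rho(\gamma)^{-1}$. Thus $\varphi$ is single-valued. It is holomorphic on a neighbourhood of $D_a$, since the second factor involves two complex conjugations.

The entries of $(z-a_j)^L$ are polynomials in $\log(z-a_j)$. Hence $\varphi$ grows at most like a power of $\big|\log|z-a_j|\big|$ near $a_j$, and this singularity is removable. At infinity, $\varphi(z)=O(|z|^{-2})$. Cauchy's theorem in the upper half-plane gives
$$\int_{\mathbb R}\varphi(z)\,dz=0.$$
For real $z$ we may take $\sigma$ along the real line. Then $\bar\sigma=\sigma$ and $\varphi(z)=\|f(z)\|^2$. So $f$ vanishes on $\mathbb R$, and therefore everywhere. This proves existence.

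**Parameters.** Fix real $(t_0,\xi_0)$. All $2N$ functions $a_j(t)$ extend holomorphically near $t_0$. The values of the transported representation, including those given by (2), are polynomials in $\xi$. So are the exponents $L$. The group relations and the nilpotency of $L$ are polynomial identities, and remain true for complex $\xi$.

Choose disjoint discs around the points $a_j(t_0)$, and smaller concentric closed discs containing $a_j(t)$ in their interiors for complex $t$ near $t_0$. Cover $\mathbb P^1$ by the larger discs and by simply connected open sets that avoid the smaller ones. For this fixed cover, the transition matrices of $\mathcal E$ are holomorphic in $(z,t,\xi)$.

They define a bundle on $\mathbb P^1\times U$, where $U$ is a complex neighbourhood of $(t_0,\xi_0)$. This bundle is trivial over $(t_0,\xi_0)$. By rigidity, it has a holomorphic frame after shrinking $U$, and we normalize this frame along $z=\infty$. The resulting $Y$ and $H$ are holomorphic in $(z,t,\xi)$. For real parameters, uniqueness identifies $Y$ with the solution found above. ∎

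## C Proof of Lemma 9

Put $\mathcal A=\partial_zY\,Y^{-1}$ and $\mathcal B=\partial_tY\,Y^{-1}$. Both are single-valued, because the monodromy of $Y$ is independent of $z$ and $t$.

Near $a_j$, write $Y=H(z,t)(z-a_j(t))^L$ and set $A_j=HLH^{-1}\big|_{z=a_j}$. The matrix $L$ does not depend on $t$. So the polar parts of $\mathcal A$ and $\mathcal B$ at $a_j$ are $A_j/(z-a_j)$ and $-a_j'A_j/(z-a_j)$.

Since $Y$ is holomorphic at $\infty$ with value $I$, we have $\mathcal A=O(z^{-2})$ and $\mathcal B=O(z^{-1})$ there. By Liouville's theorem,
$$\mathcal A=\sum_j\frac{A_j}{z-a_j},\qquad \mathcal B=-\sum_j\frac{a_j'A_j}{z-a_j},\qquad \sum_jA_j=0.\tag{8}$$
The $A_j$ are real-analytic by Proposition 8. Equality of the mixed derivatives of $Y$ gives $\partial_t\mathcal A-\partial_z\mathcal B+[\mathcal A,\mathcal B]=0$. The residue of this identity at $a_i$ is
$$A_i'+\sum_{j\ne i}\frac{a_i'-a_j'}{a_i-a_j}\,[A_i,A_j]=0,$$
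which is (3).

Next, (8) says that $dY=\sum_jA_j\,d\log(z-a_j)\,Y$ on $\mathcal X$. Substitute $z=1/v$. Since $\sum_jA_j=0$, the terms in $d\log v$ cancel, leaving
$$dY=\sum_jA_j\,d\log(1-a_jv)\,Y.$$
By continuity this also holds at $v=0$. Thus $Y$, continued along the graph of a $C^1$ probe, is the fundamental matrix of (4) with initial value $I$. Every branch of $Y$ is constant along the line $z=\infty$. The final value is therefore $\rho_\xi([v])$.

Finally, let $\gamma\in\pi_1(D_{a^0})$. Represent it by a loop $\gamma(t)$, $0\le t\le2\pi$, that meets the boundary only at $\infty$. Extend the motion of the punctures to an isotopy $\psi_t$ of the closed disc that fixes the boundary pointwise. The point $\psi_t(\gamma(t))$ is never $0$, so $v(t)=1/\psi_t(\gamma(t))$ is a probe with $[v]=\gamma$. By compactness, a probe close enough to $v$ is joined to it by a straight-line homotopy through probes. It therefore has the same class. ∎

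## D Exact suspensions

### D.1 Proof of Theorem 10

**The program.** Use $m=2n+\nu$ registers $\xi=(x,\eta,\lambda)$, with $\eta\in\mathbb R^n$. Let $T$ perform the assignments
$$\eta\leftarrow\eta+F_\lambda(x);\qquad x\leftarrow x-G_\lambda(\eta);\qquad x\leftarrow x+\eta;\qquad \eta\leftarrow\eta-x .$$
Each assignment is a composition of $n$ shears. If $G_\lambda(F_\lambda(x))=x$, then
$$T(x,0,\lambda)=(F_\lambda(x),0,\lambda).\tag{9}$$

**The poles.** Section 4.1 gives a loop in $\mathcal C$ that transports $\rho_\xi$ to $\rho_{T\xi}$ for all $\xi$. Parametrize it by $[0,2\pi]$. Approximate it uniformly by a loop $a(t)$ whose coordinates are polynomials in $\cos t$ and $\sin t$ over $\mathbb Q(\mathrm i)$. Adjust the constant terms so that $a(0)=a^0$.

A close enough approximation stays in $\mathcal C$ and has the same homotopy class. At time $2\pi$, the data of Proposition 8 are then $(a^0,\rho_{T\xi})$. Uniqueness gives
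$$A_j(2\pi,\xi)=A_j(0,T\xi)\qquad(1\le j\le2N).\tag{10}$$

**The probes.** Let $1\le\ell\le n$. By Lemma 6, there is $\delta_\ell\in\pi_1(D_{a^0})$ such that, for all $\xi$,
$$\rho_\xi(\delta_\ell)=E_{13}\big(F_\lambda(x)_\ell-x_\ell\big).$$
By Lemma 9 and the same approximation, $\delta_\ell$ is the class of a probe $v_\ell$ that is a polynomial in $\cos t$ and $\sin t$ over $\mathbb Q(\mathrm i)$. Let $w_\ell$ solve (4) for this probe, with $w_\ell(0)=(x_\ell,0,1)^{\mathsf T}$. Then
$$w_\ell(2\pi)=(F_\lambda(x)_\ell,\,0,\,1)^{\mathsf T}.\tag{11}$$

**The vector field.** Write $c=\cos t$ and $s=\sin t$. The polynomial
$$\Delta(c,s)=\prod_{i<j}|a_i-a_j|^2\;\prod_{j,\ell}|1-a_jv_\ell|^2$$
has rational coefficients and is positive on the unit circle. Put $u=1/\Delta$. Each scalar coefficient in (3) and (4) is $u$ times a polynomial in $c$ and $s$ over $\mathbb Q(\mathrm i)$. Add the equations
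$$c'=-s,\qquad s'=c,\qquad u'=-u^2\,(c\,\partial_s\Delta-s\,\partial_c\Delta).$$
Separating real and imaginary parts gives an autonomous polynomial system with rational coefficients in the variables $(w_\ell)$, $(A_j)$, $u$, $c$, $s$. Its dimension is
$$6n+18\cdot2N+3=150n+72\nu+219.$$

Order the variables so that the real parts of the first entries of the $w_\ell$ come first, and $c,s$ come last. Take the initial values
$$w_\ell=(x_\ell,0,1)^{\mathsf T},\qquad A_j=A_j\big(0,(x,0,\lambda)\big),\qquad u=1/\Delta(1,0),\qquad(c,s)=(1,0).$$
This point has the form $(x,h(\lambda,x))$ with $h$ real-analytic. The functions constructed above solve the system on $[0,2\pi]$, so by uniqueness they are its solution. When $G_\lambda(F_\lambda(x))=x$, equations (9), (10) and (11) show that the endpoint is $(F_\lambda(x),h(\lambda,F_\lambda(x)))$. ∎

### D.2 Proof of Theorem 1 and Corollary 2

Apply Theorem 10 to two general polynomial maps of degree at most $D$, with $\lambda$ the list of all their coefficients. Given an automorphism $F$, choose $\lambda$ so that $F_\lambda=F$ and $G_\lambda=F^{-1}$. The trajectory segments starting over the points $F^k(x)$, $k\in\mathbb Z$, join into a solution on $\mathbb R$. This verifies Definition 5.

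For Hénon maps take $n=2$ and $\lambda=(a,b,\beta)$, with
$$G_\lambda(x_1,x_2)=(\beta x_2,\;x_1-1+a\beta^2x_2^2).$$
This is the inverse map when $\beta=1/b$. Here $\nu=3$, so $d=735$. ∎

### D.3 The invariant submanifold

Let $\Phi(x,t)$ be the solution in Definition 5. It is real-analytic and satisfies $\Phi(x,t+2\pi)=\Phi(F(x),t)$. It therefore induces a map on the mapping torus of $F$ that carries the suspension flow to the flow of $p$.

From a point of the image, we recover $t$ modulo $2\pi$ by reading the clock. We then recover $x$ by flowing back for time $t$ and keeping the first $n$ coordinates. These operations are analytic on a neighbourhood of that point in $\mathbb R^d$. The induced map is thus injective and has analytic local left inverses, so it is an analytic embedding. ∎

## E Proof of Theorem 3 and Corollary 4

We use the universal ODE of Bournez and Pouly.

**Theorem 11 ([BP20]).** *There is a polynomial vector field $q$ with rational coefficients with the following property. For all continuous $f:\mathbb R\to\mathbb R$ and $\varepsilon:\mathbb R\to(0,\infty)$, some solution $\zeta$ of $\zeta'=q(\zeta)$ is defined on $\mathbb R$ and satisfies $|\zeta_1(t)-f(t)|\le\varepsilon(t)$ for all $t$.*

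Take $m=n$, $\xi=x$ and the constant path $a(t)=a^0$. The matrices $A_j$ are then independent of $t$ and real-analytic in $x$. Put $P_0=0$. By Lemma 6, there are loops $\delta_k$, independent of $x$, such that
$$\rho_x(\delta_k)=E_{13}\big(P_k(x)-P_{k-1}(x)\big)\qquad(k\ge1).$$

Let $Z=\{1/a^0_j:1\le j\le2N\}$. By Lemma 9, there is a continuous function $v_0:\mathbb R\to\mathbb C\setminus Z$ whose restriction to $[2\pi(k-1),2\pi k]$ is a probe of class $\delta_k$, for each $k\ge1$. After reparametrizing the probes, we may assume that $v_0$ vanishes for $t\le0$ and near every multiple of $2\pi$. Then $g_0(t)=v_0(t)/\sin(t/2)$ extends continuously to $\mathbb R$.

Apply Theorem 11 to the real and imaginary parts of $g_0$. Two copies of $q$, with joint initial value $\alpha$, produce a complex function $g$ such that
$$|g(t)-g_0(t)|<\operatorname{dist}(v_0(t),Z)\qquad\text{for all }t.$$
Put $v(t)=\sin(t/2)\,g(t)$. This function vanishes at every multiple of $2\pi$, and the segment from $v_0(t)$ to $v(t)$ never meets $Z$. Its restriction to the $k$-th period is therefore a probe of class $\delta_k$.

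Let $w$ solve (4) with $w(0)=(0,0,1)^{\mathsf T}$. The equation is linear, so $w$ exists on $\mathbb R$. Applying Lemma 9 on each period gives
$$w(2\pi k)=\rho_x(\delta_k)\cdots\rho_x(\delta_1)\,w(0)=(P_k(x),0,1)^{\mathsf T}.$$

It remains to write a polynomial system. Take as variables the two copies of $\zeta$, the functions $\sin(t/2)$ and $\cos(t/2)$, the constants $A_j$, the vector $w$, and $r_j=1/(1-a^0_jv)$. The derivative $v'$ is a polynomial in these variables, and
$$A_j'=0,\qquad r_j'=a^0_j\,v'\,r_j^2,\qquad w'=-v'\sum_ja^0_j\,r_j\,A_j\,w .$$
Separating real and imaginary parts gives a polynomial vector field with rational coefficients that depends only on $n$. Since $r_j(0)=1$, all initial values other than $\alpha$ form a real-analytic function $h(x)$ that is independent of the sequence $(P_k)$. Taking $y_1=\operatorname{Re}w_1$ proves Theorem 3.

For Corollary 4, take $n=0$, $P_k=b_k$ and $f(t)=y_1(2\pi t)$. All derivatives of $f$ lie in the ring generated over $\mathbb R$ by the finitely many functions $y_i(2\pi t)$. They are therefore algebraically dependent, so $f$ satisfies an algebraic differential equation. ∎
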